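\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\RC}{\textup{RC}}
\newcommand{\BC}{\textup{BC}}
\newcommand{\CC}{\textup{CC}}
\newcommand{\SD}{\textup{SD}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Cocompactness, Base Compactness and Scott Domains\\ in Moore Spaces}
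\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which topological versions of completeness still agree when metrizable spaces are
replaced by Moore spaces?
Bennett, Lutzer and Reed showed that subcompactness, domain representability and
Choquet completeness do.
We settle the question for four stronger properties: regular cocompactness,
base compactness, cocompactness and representability by a Scott domain.
Three implications between them hold in every space.
We prove, in ZFC, that there is no other relation: each of the eight combinations
allowed by these implications is realized by a zero-dimensional \v{C}ech-complete
Moore space.
In particular, a base compact space need not be cocompact, and a regularly cocompact
Tychonoff space need not be the space of maximal points of a Scott domain.
We also prove that every Scott-domain representable space of weight at most the
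continuum is subcompact.
\end{abstract}

\section{Introduction}

Compact Hausdorff spaces and complete metric spaces both satisfy Baire's theorem
because suitably chosen neighborhoods have a common point.
To isolate this reason, de Groot (1963) and Aarts, de Groot and McDowell (1970)
introduced four properties, now called the \emph{Amsterdam properties}:
regular cocompactness (\RC), base compactness (\BC), cocompactness (\CC)
and subcompactness. Aarts and Lutzer (1974) studied them systematically.
Domain theory added two more: to be the space of maximal points of a continuous
domain, or of a Scott domain (\SD).
In metrizable spaces each of the six is equivalent to complete metrizability.
For \SD\ this is due to Ciesielski, Flagg and Kopperman (2002) in the separable case
and to Kopperman, K\"unzi and Waszkiewicz (2004) in general.

The next class to consider is that of Moore spaces.
Here the weaker properties are understood: Bennett, Lutzer and Reed (2008) proved
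that a Moore space is subcompact if and only if it is domain representable,
if and only if the second player has a stationary winning strategy in the strong
Choquet game.
The four stronger properties are different from these.
Tall (1973) found a \v{C}ech-complete Moore space which is not cocompact.
Mi\v{s}kin (1983) and Bennett and Lutzer (2008) developed his technique, and the
latter showed that \SD\ does not pass to closed subspaces of Moore spaces.
The problem left by this work is how the four stronger properties are related to
\emph{each other}; see also the survey (Bennett \& Lutzer 2009).
In all spaces,
\begin{equation}\label{eq:trivial}
\RC\Rightarrow\BC,\qquad \RC\Rightarrow\CC,\qquad \SD\Rightarrow\CC .
\end{equation}
The Sorgenfrey line is \SD\ and not \BC, but it is not a Moore space.
As far as we know, the implications $\BC\Rightarrow\RC$, $\BC\Rightarrow\CC$,
$\RC\Rightarrow\SD$ and $\CC\Rightarrow\SD$ had not been decided,
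either for Moore spaces or for arbitrary Tychonoff spaces.

In this paper we refute these four implications and solve the whole problem:
nothing beyond \eqref{eq:trivial} holds, even in zero-dimensional
\v{C}ech-complete Moore spaces.
The difficulty is that each property asks for \emph{some} good family of
neighborhoods, so a counterexample has to defeat every choice of such a family.
We build Moore spaces in which every choice is forced to induce prescribed sets
on a copy of a given metrizable space.
The problem then reduces to combinatorics of convergent sequences.

\S\ref{s:prelim} fixes the definitions and translates representability by a Scott
domain into conditions on closed sets and on real functions.

\S\ref{s:transfer} contains the general construction.
It attaches a Moore space to what we call a \emph{test system}.
Theorems~\ref{thm:sufficient} and~\ref{thm:necessary} give sufficient conditions
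and necessary conditions, stated in the test system alone, for this space to have
each of the four properties.

\S\ref{s:examples} applies the construction four times.
Theorem~\ref{thm:main} deduces the classification.

\S\ref{s:subcompact} leaves Moore spaces and compares \SD\ with subcompactness.
Theorem~\ref{thm:subcompact} proves that \SD\ implies subcompactness when the weight
is at most the continuum. We do not settle this last implication for larger weights.

\section{Preliminary Notions and Facts}\label{s:prelim}

All spaces are regular and $T_1$, except for domains with their Scott topology.
We write $\N=\{0,1,\ldots\}$ and $\cont=2^{\aleph_0}$.
A nonempty family of sets is \emph{centered} if its nonempty finite subfamilies have
nonempty intersection.
A \emph{compact family} is one in which every centered subfamily has nonempty
intersection.

A \emph{Moore space} is a space with a \emph{development}, that is, a sequence of open
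covers $\cG_i$ such that, for each point $x$, the sets
$\bigcup\{G\in\cG_i\mid x\in G\}$ form a neighborhood base at $x$.
A Tychonoff space is \emph{\v{C}ech-complete} if and only if it has open covers
$\cG_i$ with the following property: a centered family of closed sets has nonempty
intersection whenever it contains, for each $i$, a subset of some member of $\cG_i$
(Engelking 1989, Theorem 3.9.2).

\subsection{The Amsterdam Properties}

\begin{definition}
Let $X$ be a space.
\begin{enumerate}
\item $X$ is \emph{regularly cocompact} (\RC) if it has a base of open sets whose
closures form a compact family.
\item $X$ is \emph{base compact} (\BC) if it has a base of open sets such that
$\bigcap_{B\in\cF}\cl B\neq\emptyset$ for each centered subfamily $\cF$.
\item $X$ is \emph{cocompact} (\CC) if some compact family of closed sets contains a
neighborhood base at every point.
\item $X$ is \emph{subcompact} if it has a base of nonempty open sets in which every
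regular filter base has nonempty intersection. Here $\cF\neq\emptyset$ is a
\emph{regular filter base} if the intersection of any two of its members contains the
closure of a member.
\end{enumerate}
\end{definition}

\subsection{Scott Domains}

For domain theory we refer to (Gierz et al.\ 2003).
We use the following standard facts.
In a continuous directed complete poset (dcpo), the way-below relation $\ll$
interpolates, and the sets $\{q\mid p\ll q\}$ form a base of the Scott topology.
A Scott open or Scott closed subset of a continuous dcpo is a continuous dcpo whose
Scott topology is the induced one.
A power $[0,\infty]^\Phi$ is a continuous lattice whose Scott topology is generated
by the sets $\{p\mid p(\varphi)>r\}$.

\begin{definition}
A \emph{Scott domain} is a continuous dcpo in which any two elements with an upper
bound have a least upper bound. It need not be algebraic or countably based.
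A space is \emph{Scott-domain representable} (\SD) if it is homeomorphic to the set
$\Max P$ of maximal elements of a Scott domain $P$, with the relative Scott topology.
\end{definition}

The next two lemmas are forms of the characterizations of Ciesielski, Flagg and
Kopperman (2002) and of Kopperman, K\"unzi and Waszkiewicz (2004).
We include the short proofs.
A \emph{scale} is a family $(C_r)_{r\in\Q\cap[0,1]}$ of closed sets with
$C_r\subseteq\Int C_s$ whenever $r<s$.

\begin{lemma}\label{l:scale}
If $X$ is \SD\ then it has a compact family $\cC$ of closed sets such that, whenever
$x\in O$ and $O$ is open, some scale of members of $\cC$ satisfies $x\in\Int C_0$ and
$C_1\subseteq O$.
\end{lemma}

\begin{proof}
Let $X=\Max P$ and let $\cC$ consist of the sets $C(p)=\{x\in X\mid p\leq x\}$.
Suppose $x\in X\setminus C(p)$. Then $p$ and $x$ have no common upper bound.
Hence neither do $p$ and some $q\ll x$, since otherwise the supremum of the directed
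set $\{p\vee q\mid q\ll x\}$ would be one.
The neighborhood $\{y\in X\mid q\ll y\}$ of $x$ misses $C(p)$, so $C(p)$ is closed.
If the sets $C(p)$, $p\in A$, are centered then the finite joins of members of $A$
exist and form a directed set. A maximal element above its supremum lies in all these
sets. Thus $\cC$ is a compact family.

Given $x\in O$, choose $p_1\ll x$ with $C(p_1)\subseteq O$.
Interpolate to get elements $p_r\ll x$ with $p_s\ll p_r$ for rational $r<s$ in $[0,1]$.
The sets $C(p_r)$ form the required scale.
\end{proof}

\begin{lemma}\label{l:functions}
Let $\Phi$ be a set of continuous functions $X\to[0,\infty]$.
Suppose that, for $\varphi\in\Phi$ and $0<r<\infty$, the sets $\{\varphi>r\}$ form a
base and the sets $\{\varphi\geq r\}$ form a compact family. Then $X$ is \SD.
\end{lemma}

\begin{proof}
Let $e(x)=(\varphi(x))_{\varphi\in\Phi}$ and let $P\subseteq[0,\infty]^\Phi$ be the
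set of elements lying below some $e(x)$.
If $p\neq0$ is the supremum of a directed subset of $P$, then the sets
$\{\varphi\geq r\}$ with $0<r<p(\varphi)$ are centered, and a common point $x$
satisfies $p\leq e(x)$. So $P$ is Scott closed, and hence is a Scott domain.
Since the sets $\{\varphi>r\}$ form a base of a $T_1$ space, $e$ is an embedding and
$e(x)\leq e(y)$ implies $x=y$. Therefore $\Max P=e(X)$.
\end{proof}

The first two implications in \eqref{eq:trivial} are immediate from the definitions,
and the third follows from Lemma~\ref{l:scale}.

\begin{proposition}\label{p:sum}
A topological sum $X\oplus Y$ has one of the properties \RC, \BC, \CC, \SD\ if and
only if both $X$ and $Y$ have it.
\end{proposition}

\begin{proof}
For the first three properties, take the union of two witnessing families in one
direction, and keep the members contained in a given summand in the other.
A disjoint union of Scott domains is a Scott domain.
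Finally, if $X\oplus Y=\Max P$ and $O\subseteq P$ is Scott open with
$O\cap\Max P=X$, then $O$ is a Scott domain and $\Max O=X$.
\end{proof}

\section{Test Systems and Their Moore Spaces}\label{s:transfer}

Suppose that one chooses a neighborhood at each of many points, all of which have
countable neighborhood bases. Then many of the chosen sets have the same ``size''.
This pigeonhole argument underlies the examples of Tall and Mi\v{s}kin.
We need a version in which the points of equal size come with prescribed roles,
and in which every centered family of neighborhoods can be analyzed.

\subsection{A Family of Chains}

Let $\kappa$ be an infinite cardinal and $\lambda=(2^\kappa)^+$.
There are $\lambda$ sequences $(Q_n)_{n\in\N}$ of pairwise disjoint subsets of
$\lambda$ of cardinality less than $\kappa$, and each of them is bounded in $\lambda$.
So we can assign such a sequence $(Q_n(v))_{n\in\N}$ to every $v<\lambda$, with all
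$Q_n(v)\subseteq v$, in such a way that each sequence is assigned to unboundedly
many $v$.

Call $S\subseteq\lambda$ an \emph{$n$-chain} if $Q_n(v)=S\cap v$ for all $v\in S$.
An $n$-chain has order type at most $\kappa$.
Let $\cH_n$ be the set of $n$-chains of order type exactly $\kappa$, and let
$\cH=\bigcup_n\cH_n$.
An $n$-chain of smaller order type can be prolonged by one point, and a union of
$n$-chains which are linearly ordered by end extension is an $n$-chain.
Hence every $n$-chain is an initial segment of a member of $\cH_n$.
For $S\in\cH$ and $\xi<\kappa$, let $S(\xi)$ be the element of $S$ in position $\xi$.

The diagonal argument for item 4 below is in the style of the classical constructions
of set systems with large chromatic number; compare (Elekes \& Hoffmann 1975).

\begin{lemma}\label{l:chains}
\begin{enumerate}
\item Two distinct points lie together in a member of $\cH_n$ for at most one $n$.
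In particular, each $S\in\cH$ belongs to a unique $\cH_n$; we write $n=n(S)$.
\item Suppose that $I\subseteq\lambda$ has at least two elements and that each finite
subset of $I$ lies in a member of $\cH$. Then $I\subseteq S$ for some $S\in\cH$.
If $S'\in\cH$ contains two points of $I$, then $n(S')=n(S)$ and each point of
$I\cap S'$ has the same position in $S'$ as in $S$.
\item If $S,S'\in\cH$ and $S\cap S'$ is cofinal in $S$, then $S=S'$.
\item For every $c:\lambda\to\N$ there is $S\in\cH$ such that $c(v)=n(S)$ for all
$v\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $w<v$ lie in an $n$-chain then $w\in Q_n(v)$, and the sets $Q_n(v)$, $n\in\N$,
are pairwise disjoint.

2. Fix two points of $I$ and let $n$ be given for them by item 1.
Adding these two points, we see that each finite subset of $I$ lies in a member of
$\cH_n$. So the sets $Q_n(v)\cup\{v\}$, $v\in I$, are $n$-chains linearly ordered by
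end extension. Extend their union to $S\in\cH_n$.
Item 1 gives $n(S')=n$, and the position of $v$ in any member of $\cH_n$ is the order
type of $Q_n(v)$.

3. By item 1, $n(S)=n(S')$. So $S\cap v=S'\cap v$ for all $v\in S\cap S'$, and $S$ is
an initial segment of $S'$. Both have order type $\kappa$.

4. Suppose not. We define ordinals $0=\alpha_0<\alpha_1<\cdots$ below $\lambda$.
Given $\alpha_n$, consider the $n$-chains contained in $[\alpha_n,\lambda)$ on which
$c$ takes only the value $n$, including the empty one.
Let $S_n$ be one of them which is maximal under end extension.
By assumption $|S_n|<\kappa$. Choose $\alpha_{n+1}>\alpha_n$ above all elements of
$S_n$. The sets $S_n$ are pairwise disjoint, so some $v>\sup_n\alpha_n$ has
$Q_n(v)=S_n$ for all $n$.
For $n=c(v)$, the $n$-chain $S_n\cup\{v\}$ contradicts the maximality of $S_n$.
\end{proof}

\subsection{The Construction}

A \emph{block} is a convergent sequence with its limit,
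$w=\{w_0,w_1,\ldots\}\cup\{w_\infty\}$, all these points being distinct.
We call $w_\infty$ its \emph{vertex}.
The sets $\{w_{2m}\mid m\in\N\}$ and $\{w_{2m+1}\mid m\in\N\}$ are its \emph{left arm}
and \emph{right arm}. Each arm is open and has the vertex in its closure.
We put $w[k]=\{w_m\mid m\geq k\}\cup\{w_\infty\}$.

\begin{definition}
Let $T$ be a topological sum of blocks and of one more point $o$.
\begin{enumerate}
\item A \emph{tower} is a sequence $U=(U_l)_{l\in\N}$ of open subsets of $T$ with
$\cl{U_{l+1}}\subseteq U_l$. By convention $U_{-1}=T$.
A \emph{gauge} of $U$ is a continuous $f:T\to[0,\infty]$ with
$\{f>l+1\}\subseteq U_l\subseteq\{f\geq l\}$ for all $l\in\N$.
\item A \emph{rule} is a decreasing sequence $(F_k)_{k\in\N}$ of clopen subsets of $T$.
Its \emph{head} is $\bigcap_kF_k$.
A set \emph{obeys} the rule if it meets the head or is disjoint from some $F_k$.
\item A \emph{test system} $(T,\cR,U,V)$ consists of $T$, a set $\cR$ of rules and two
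towers $U,V$, possibly equal, such that:
\begin{enumerate}
\item[(T1)] $o$ belongs to all the sets $U_l$ and $V_m$;
\item[(T2)] for each rule in $\cR$, the set $F_0$ meets $U_l$ for only finitely many
$l$ and meets $V_m$ for only finitely many $m$;
\item[(T3)] $F_0\cap F'_0$ is compact for any two distinct rules $(F_k)$, $(F'_k)$
in $\cR$.
\end{enumerate}
\end{enumerate}
\end{definition}

Fix a test system. Choose an infinite cardinal $\kappa\geq|\cR|$ and a list
$(W^\xi)_{\xi<\kappa}$ of towers consisting of $U$, of $V$, of the constant tower
$(F,F,\ldots)$ for each term $F$ of each rule in $\cR$, and of the constant tower
$(T,T,\ldots)$. The last one is to occur for cofinally many $\xi$.
Let $\lambda$ and $\cH$ be as above.

\begin{definition}
The \emph{space of the test system} is the disjoint union
$X=\lambda\cup(T\times\cH)$ with the following topology.
Each $T_S=T\times\{S\}$ is an open copy of $T$.
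A neighborhood base at $v\in\lambda$ is formed by the sets
$$
N(v,i)=\{v\}\cup\bigcup\{W^\xi_i\times\{S\}\mid S\in\cH,\ n(S)\geq i,\ S(\xi)=v\},
\qquad i\in\N .
$$
\end{definition}

\begin{proposition}\label{p:Moore}
$X$ is a zero-dimensional \v{C}ech-complete Moore space.
\end{proposition}

\begin{proof}
The set $N(v,i)$ misses $T_S$ when $i>n(S)$.
If $w\neq v$ then, by Lemma~\ref{l:chains}(1), for large $j$ the set $N(w,j)$ meets no
copy $T_S$ with $v\in S$.
It follows that $X$ is Hausdorff, that each $T_S$ is clopen, and that $\cl{N(v,i)}$ is
obtained by replacing $W^\xi_i$ by its closure in the definition of $N(v,i)$.
Working in each block separately, we find a clopen subset of $T$ between
$\cl{W^\xi_{i+1}}$ and $W^\xi_i$. These sets yield a clopen subset of $X$ between
$N(v,i+1)$ and $N(v,i)$. So $X$ is zero-dimensional, and hence Tychonoff.

Fix a complete metric on $T$. Let $\cG_i$ consist of the sets $N(v,i)$ and of the open
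balls of radius $2^{-i}$ in the copies $T_S$.
The only member of $\cG_i$ containing $v$ is $N(v,i)$, and only balls meet $T_S$ when
$i>n(S)$. So $(\cG_i)$ is a development.

Let $\cF$ be a centered family of closed sets which contains a subset of $G_i\in\cG_i$
for each $i$. If some $G_i$ is a ball in $T_S$, then so is $G_j$ for every $j>n(S)$,
and $\bigcap\cF\neq\emptyset$ because the metric is complete.
Otherwise $G_i=N(v_i,i)$ for all $i$.
Suppose $v_j\neq v_k$. For every $i$, a point of $G_i\cap G_j\cap G_k$ lies in a copy
$T_S$ with $v_j,v_k\in S$ and $n(S)\geq i$. This contradicts Lemma~\ref{l:chains}(1).
So all the $v_i$ are the same point $v$.
Each member of $\cF$ is closed and meets every $N(v,i)$, so it contains $v$.
\end{proof}

\subsection{From the Test System to the Space}

\begin{theorem}\label{thm:sufficient}
Let $X$ be the space of a test system $(T,\cR,U,V)$.
\begin{enumerate}
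\item Suppose that, for every rule in $\cR$ and all $l,m\geq-1$, if $F_0$ meets
$\cl{U_l}\cap\cl{V_m}$ then the head meets $\cl{U_l}\cap\cl{V_m}$. Then $X$ is \RC.
\item Suppose that, for every rule in $\cR$ and all $l,m\geq-1$, if $F_0$ meets
$U_l\cap V_m$ then the head meets $\cl{U_l}\cap\cl{V_m}$. Then $X$ is \BC.
\item Suppose that $U,V$ have gauges $f,g$, and let $\pi=(f,g)$.
Suppose that, for every rule in $\cR$, the sets $\pi(F_k)$ are compact and their
intersection is the image of the head under $\pi$. Then $X$ is \SD.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the three cases together.
In cases 1 and 2 let $r$ range over $\N$, and put $M^\xi_r=\cl{W^\xi_r}$ and
$M^\xi_r=W^\xi_r$ respectively.
In case 3 let $r$ range over $(0,\infty)$ and put $M^\xi_r=\{f^\xi\geq r\}$, where
$f^\xi$ is the following gauge of $W^\xi$: it is $f$ for $U$, it is $g$ for $V$, and
for a constant tower $(F,F,\ldots)$ it equals $\infty$ on $F$ and $0$ elsewhere.
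In all cases, $M^\xi_r=F$ for such a constant tower.

\smallskip
\emph{Claim 1.} If a family of sets $M^\xi_r$ is centered then their closures have a
common point.

\emph{Proof of Claim 1.}
We may ignore the set $T$.
If the family contains no term of a rule, then $o$ is a common point by (T1).
If it contains terms of two distinct rules, then their intersection is compact by (T3),
and we are done.
So suppose that it contains terms of exactly one rule $(F_k)$.
In cases 1 and 2, by (T2), it contains only finitely many of the sets coming from $U$
and $V$. Their intersection is $\cl{U_l}\cap\cl{V_m}$ in case 1 and $U_l\cap V_m$ in
case 2, for some $l,m\geq-1$, and it meets $F_0$.
The hypothesis gives the required point in the head.
In case 3, the sets coming from $U$ and $V$ are preimages under $\pi$ of closed subsets
of $[0,\infty]^2$. By compactness, some value $z$ lies in all these closed subsets and
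in $\pi(F_k)$ for every $F_k$ in the family.
If there is a largest such $k$, take a point of $F_k$ with image $z$.
Otherwise take a point of the head with image $z$.

\smallskip
For $v\in\lambda$ put
$$
M(v,r)=\{v\}\cup\bigcup\{M^\xi_r\times\{S\}\mid S\in\cH,\ n(S)\geq r,\ S(\xi)=v\}.
$$

\emph{Claim 2.} If a centered family consists of sets $M(v,r)$ and of compact open
subsets of the copies $T_S$, then the closures of its members have a common point.

\emph{Proof of Claim 2.}
This is clear if the family has a compact member, or if all its members have the same
$v$. Otherwise, let $I$ be the set of points $v$ that occur.
A finite subfamily involving at least two points of $I$ has a common point $(y,S')$.
Then $S'$ contains all the $v$ involved, and $n(S')\geq r$ for all the $r$ involved.
So Lemma~\ref{l:chains}(2) applies and gives $S\in\cH$ containing $I$.
Write $v=S(\xi_v)$ for $v\in I$.
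By the same lemma, $n(S')=n(S)$ and $v=S'(\xi_v)$ in the situation above.
Therefore $r\leq n(S)$ for each member $M(v,r)$ of the family, and the corresponding
sets $M^{\xi_v}_r$ are centered in $T$.
If $y$ is given by Claim 1, then $(y,S)$ is the required point.

\smallskip
The compact open subsets of the copies and the sets $N(v,i)$ form a base of $X$.
We have $M(v,i)=\cl{N(v,i)}$ in case 1 and $M(v,i)=N(v,i)$ in case 2.
So Claim 2 proves items 1 and 2.

For item 3, define $\varphi_v:X\to[0,\infty]$ by $\varphi_v(v)=\infty$, by
$\varphi_v(y,S)=\min(f^\xi(y),n(S))$ if $S(\xi)=v$, and by $\varphi_v=0$ elsewhere.
This function is continuous on each copy and vanishes near each
$w\in\lambda\setminus\{v\}$. Moreover
$$
\{\varphi_v>i+1\}\subseteq N(v,i)\subseteq\{\varphi_v\geq i\},
\qquad
\{\varphi_v\geq r\}=M(v,r).
$$
So $\varphi_v$ is continuous and the sets $\{\varphi_v>r\}$ form a neighborhood base
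at $v$. Let $\Phi$ consist of the $\varphi_v$ and of the functions equal to $\infty$ on
a compact open subset of a copy and to $0$ elsewhere.
By Claim 2, Lemma~\ref{l:functions} applies.
\end{proof}

\subsection{From the Space to the Test System}

\begin{theorem}\label{thm:necessary}
Let $X$ be the space of a test system $(T,\cR,U,V)$.
In each item below, the conclusion holds for some $n\in\N$, and the sets are subsets
of $T$.
\begin{enumerate}
\item If $X$ is \CC, there are closed sets $C,D$ with $U_n\subseteq C\subseteq U_0$ and
$V_n\subseteq D\subseteq V_0$ such that $C\cap D$ obeys all rules in $\cR$.
\item If $X$ is \SD, there are closed sets $C_0,C_1,\ldots$, each obeying all rules in
$\cR$, with $U_n\subseteq C_0$ and $C_j\subseteq\Int C_{j+1}\subseteq U_0$ for all $j$.
\item If $X$ is \BC, there is an open set $G$ with
$U_n\subseteq G\subseteq\cl G\subseteq U_0$ such that $\cl G$ obeys all rules in $\cR$.
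\item If $X$ is \RC, there are open sets $G,H$ with
$U_n\subseteq G\subseteq\cl G\subseteq U_0$ and
$V_n\subseteq H\subseteq\cl H\subseteq V_0$ such that $\cl G$, $\cl H$ and
$\cl G\cap\cl H$ obey all rules in $\cR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a family witnessing the property; in case 2, take the family of
Lemma~\ref{l:scale}.
For each $v\in\lambda$ choose in it a neighborhood of $v$ whose closure lies in
$N(v,0)$. In case 2 choose instead a sequence of such neighborhoods, each contained in
the interior of the next.
Call these the sets \emph{chosen at $v$}, and let $c(v)$ be such that they contain
$N(v,c(v))$.
By Lemma~\ref{l:chains}(4), there is $S\in\cH$ on which $c$ is constantly $n=n(S)$.
Identify $T_S$ with $T$.

The trace on $T_S$ of a set chosen at $S(\xi)$ contains $W^\xi_n$, and its closure lies
in $W^\xi_0$. In particular, the trace is exactly $F$ when $W^\xi=(F,F,\ldots)$.
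Let $C$, $C_j$, $G$ be the traces obtained for $W^\xi=U$, and let $D$, $H$ be those
obtained for $W^\xi=V$. They satisfy the stated inclusions.

Consider a centered family of traces; in case 4, a centered family of closures of
traces. We show that the closures of its members have a common point.
Take the corresponding chosen sets, and add the sets chosen at all $S(\xi)$ with
$W^\xi=(T,T,\ldots)$. The added sets contain $T_S$, so the resulting family is centered
in $X$ (in case 4, after taking closures).
Hence the closures of its members have a common point $x$.
Now $x\in N(v,0)$ for cofinally many $v\in S$.
So $x$ lies in a copy $T_{S'}$ such that $S\cap S'$ is cofinal in $S$.
By Lemma~\ref{l:chains}(3), $S'=S$. As $T_S$ is open, $x$ is the required point.

Apply this to all the terms $F_k$ of a rule, together with one or two of the sets just
defined. This gives the assertions about obedience.
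In case 3, note that $G$ meets the open set $F_k$ whenever $\cl G$ does.
\end{proof}

\section{Separating the Four Properties}\label{s:examples}

In each example, $T$ is the sum of the blocks described and of the point $o$.
Conditions (T1) and (T2) will be clear from the definitions.
For (T3), the first term of each rule will be the union of at most three blocks and of
a further set, its \emph{tail}, and distinct rules will have disjoint tails.
The intersection of two first terms is then a closed subset of finitely many blocks,
so it is compact.

\subsection{Base Compactness Does Not Imply Cocompactness}\label{ss:grid}

The idea is to let two open sets touch at a vertex without meeting near it.
Closed neighborhoods detect such contacts and open ones do not.

\begin{theorem}\label{thm:X1}
There is a zero-dimensional \v{C}ech-complete Moore space $X_1$ which is \BC\ and
not \CC.
\end{theorem}

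\begin{proof}
We define disjoint sets $\Gamma(i,j)$ of blocks, for $i,j\in\N$.
If $i=0$ or $j=0$ then $\Gamma(i,j)$ consists of one block.
Otherwise it consists of a new block $b(w,w',p)$ for each $w\in\Gamma(i-1,j)$,
$w'\in\Gamma(i,j-1)$ and $p\in\N$. Each such pair $(w,w')$ gives the rule
$$
F_k=w[k]\cup w'[k]\cup\bigcup_{p\geq k}b(w,w',p),
$$
whose head is $\{w_\infty,w'_\infty\}$.
Let $U_l$ consist of $o$, of the blocks in $\Gamma(i,j)$ for $i>l$, and of the left
arms of the blocks in $\Gamma(i,j)$ for $i=l$.
Let $V_m$ consist of $o$, of the blocks in $\Gamma(i,j)$ for $j>m$, and of the right
arms of the blocks in $\Gamma(i,j)$ for $j=m$.
These are towers. For $u\in\Gamma(i,j)$ and $l,m\geq-1$,
\begin{align}
u_\infty\in\cl{U_l}\cap\cl{V_m}&\iff l\leq i\text{ and }m\leq j,\label{eq:closed}\\
u\cap U_l\cap V_m\neq\emptyset&\iff l\leq i,\ m\leq j\text{ and }(l,m)\neq(i,j).
\label{eq:open}
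\end{align}
Let $X_1$ be the space of this test system.

Suppose that $U_l\cap V_m$ meets the first term of the rule for $(w,w')$.
If it meets $w$ or $w'$, then the vertex of that block lies in $\cl{U_l}\cap\cl{V_m}$.
If it meets a block $b(w,w',p)\in\Gamma(i,j)$, then by \eqref{eq:open} either
$l\leq i-1$ and $m\leq j$, or $l\leq i$ and $m\leq j-1$.
By \eqref{eq:closed}, $w_\infty$ or $w'_\infty$ lies in $\cl{U_l}\cap\cl{V_m}$.
So $X_1$ is \BC\ by Theorem~\ref{thm:sufficient}(2).

Suppose that $X_1$ is \CC, and take $n,C,D$ from Theorem~\ref{thm:necessary}(1).
We show by induction on $i+j$ that some block in $\Gamma(i,j)$ has its vertex outside
$C\cap D$. If $i=0$ or $j=0$, the vertex is outside $U_0$ or $V_0$.
Otherwise take such blocks $w\in\Gamma(i-1,j)$ and $w'\in\Gamma(i,j-1)$.
The set $C\cap D$ misses the head of their rule.
So it misses some $F_k$, and hence the block $b(w,w',k)$.
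This completes the induction.
But all vertices of blocks in $\Gamma(n,n)$ lie in
$\cl{U_n}\cap\cl{V_n}\subseteq C\cap D$, a contradiction.
\end{proof}

\subsection{Regular Cocompactness Does Not Yield a Scott Domain}\label{ss:levels}

Here the obstruction is interpolation.
Each enlargement of a closed set to a closed neighborhood of it will lose one level,
as in the regular spaces that are not completely regular (Mysior 1981).

\begin{theorem}\label{thm:X2}
There is a zero-dimensional \v{C}ech-complete Moore space $X_2$ which is \RC\ and
not \SD.
\end{theorem}

\begin{proof}
For each $h\in\N$ take $\cont$ blocks, said to have \emph{level} $h$.
A \emph{pattern} for level $h+1$ is a sequence $(u^m,k_m)_{m\in\N}$, where the $u^m$
are distinct blocks of level $h$ and $k_m\in\N$.
There are $\cont$ patterns. Assign one to each block of level $h+1$, so that every
pattern is used infinitely often.
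If $w$ has the pattern $(u^m,k_m)_m$, say that the point $w_{2m+1}$ is
\emph{attached} to $(u^m,k_m)$. Each block $u$ gives the rule
\begin{equation}\label{eq:attach}
F_k(u)=u[k]\cup\{y\mid y\text{ is attached to }(u,p)\text{ for some }p\geq k\}.
\end{equation}
These sets are clopen, because every block has at most one point attached to a pair of
the form $(u,p)$. The head is $\{u_\infty\}$.
Let $V=U$, where $U_l$ consists of $o$, of the blocks of level greater than $l$, and of
the left arms of the blocks of level $l$.
Let $X_2$ be the space of this test system.

Let $u$ have level $h$. The set $F_0(u)$ is contained in the union of $u$ and of right
arms of blocks of level $h+1$.
So it meets $\cl{U_l}$ only if $l\leq h$, and then $u_\infty\in\cl{U_l}$.
Thus $X_2$ is \RC\ by Theorem~\ref{thm:sufficient}(1).

Suppose that $X_2$ is \SD, and take $n$ and $(C_j)$ from
Theorem~\ref{thm:necessary}(2).
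We show by induction on $h\leq n$ that infinitely many blocks of level $h$ have their
vertex outside $C_{n-h}$. For $h=0$ this follows from $C_n\subseteq U_0$.
Let $h<n$ and let $u^0,u^1,\ldots$ be distinct such blocks of level $h$.
Choose $k_m$ with $F_{k_m}(u^m)\cap C_{n-h}=\emptyset$.
If $w$ is one of the infinitely many blocks with the pattern $(u^m,k_m)_m$, then the
right arm of $w$ misses $C_{n-h}$.
So $w_\infty\notin\Int C_{n-h}$, and hence $w_\infty\notin C_{n-h-1}$.
This completes the induction.
But all vertices of level $n$ lie in $\cl{U_n}\subseteq C_0$, a contradiction.
\end{proof}

\subsection{A Scott Domain Does Not Yield Base Compactness}\label{ss:ramp}

We now replace integer levels by real ones.
The resulting space $R$, which we call the \emph{ramp}, will be used twice.

For each real $t\geq0$ take $\cont$ blocks $u$ of \emph{height} $t(u)=t$, and let $R$
be the sum of all these blocks.
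A \emph{pattern} for a height $t>0$ is a sequence $(u^m,k_m)_{m\in\N}$, where the $u^m$
are distinct blocks of $R$, $k_m\in\N$, and
$$t(u^m)+2^{-k_m}\longrightarrow t .$$
There are $\cont$ such patterns. Assign one to each block of height $t$, so that every
pattern is used uncountably often.
If $w$ has the pattern $(u^m,k_m)_m$, attach the point $w_m$ to $(u^m,k_m)$ and put
$$\theta(w_m)=t(u^m)+2^{-k_m},\qquad\theta(w_\infty)=t(w).$$
On the blocks of height $0$ put $\theta=0$; their points are not attached.
Then $\theta:R\to[0,\infty)$ is continuous.
The \emph{rules of the ramp} are defined by \eqref{eq:attach}, for all blocks $u$ of
$R$. We have
$$
t(u)\in\theta(F_k(u))\subseteq\theta(u[k])\cup\{t(u)+2^{-p}\mid p\geq k\}.
$$
It follows that
\begin{equation}\label{eq:values}
\theta(F_k(u))\text{ is compact for all }k,\qquad
\bigcap_k\theta(F_k(u))=\{\theta(u_\infty)\}.
\end{equation}

\begin{lemma}\label{l:ramp}
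Let $G\subseteq R$ be open and suppose that $\cl G$ obeys the rules of the ramp.
Call a block $u$ \emph{missed} if $u_\infty\notin\cl G$.
If uncountably many blocks of height $0$ are missed, then there are missed blocks of
arbitrarily large height.
\end{lemma}

\begin{proof}
For each missed block $u$, choose $k(u)$ with $F_{k(u)}(u)\cap G=\emptyset$.
Suppose that $w$ has a pattern $(u^m,k_m)_m$ in which every $u^m$ is missed and
$k_m\geq k(u^m)$. Then no $w_m$ is in $G$. Since $G$ is open, it is disjoint from $w$.
So $w$ is missed.

Let $E$ be the set of $t$ such that uncountably many blocks of height $t$ are missed.
By hypothesis $0\in E$.
If $t\in E$, then infinitely many missed blocks $u^m$ of height $t$ have the same value
$k(u^m)=k$. The pattern $(u^m,k)_m$ shows that $t+2^{-k}\in E$.
So $E$ has no largest element.
Suppose that $t^*=\sup E$ is finite. Choose distinct missed blocks $u^m$ whose heights
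converge to $t^*$, and put $k_m=\max(m,k(u^m))$.
The pattern $(u^m,k_m)_m$ shows that $t^*\in E$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:X3}
There is a zero-dimensional \v{C}ech-complete Moore space $X_3$ which is \SD\ and
not \BC.
\end{theorem}

\begin{proof}
Let $T=R\oplus\{o\}$, with the rules of the ramp.
Put $\theta(o)=\infty$ and $U_l=V_l=\{\theta>l\}$.
Let $X_3$ be the space of this test system.
Since $\theta$ is a gauge of $U$, \eqref{eq:values} and
Theorem~\ref{thm:sufficient}(3) show that $X_3$ is \SD.
Suppose that $X_3$ is \BC, and take $n,G$ from Theorem~\ref{thm:necessary}(3).
For the open set $G\cap R$, all blocks of height $0$ are missed and no block of height
greater than $n$ is missed. This contradicts Lemma~\ref{l:ramp}.
\end{proof}

\subsection{Base Compactness and a Scott Domain Do Not Yield Regular Cocompactness}

We add a third point to each head in the grid of \S\ref{ss:grid}.
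Arbitrary closed sets can use this point.
A ramp will prevent closures of open sets from doing so.

\begin{theorem}\label{thm:X4}
There is a zero-dimensional \v{C}ech-complete Moore space $X_4$ which is \BC\ and \SD\
but not \RC.
\end{theorem}

\begin{proof}
We define disjoint sets $\Gamma(i,j)$ of blocks, and with each block
$w\in\Gamma(i,j)$ we also put into $T$ a new copy $R_w$ of the ramp.
If $i=0$ or $j=0$ then $\Gamma(i,j)$ consists of one block.
Otherwise it consists of a new block $b(w,w',e,p)$ for each $w\in\Gamma(i-1,j)$, each
$w'\in\Gamma(i,j-1)$, each block $e$ of $R_w$ of height at least $1$, and each $p\in\N$.
For each $w$, partition the blocks of height $0$ in $R_w$ into countably many
uncountable classes, and let $Z_p(w)$, $p\in\N$, be the unions of these classes.
There are three kinds of rules:
\begin{enumerate}
\item[(a)] the rules of each ramp $R_w$;
\item[(b)] for each $w$, the rule $F_k=w[k]\cup\bigcup_{p\geq k}Z_p(w)$;
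\item[(c)] for each $(w,w',e)$ as above, the rule
$F_k=w[k]\cup w'[k]\cup e[k]\cup\bigcup_{p\geq k}b(w,w',e,p)$.
\end{enumerate}
Tails of kind (a) lie in ramp blocks of positive height, tails of kind (b) in ramp
blocks of height $0$, and tails of kind (c) outside the ramps.
So all the tails are pairwise disjoint.

Define $U_l$ and $V_m$ on $o$ and on the blocks of the sets $\Gamma(i,j)$ as in
\S\ref{ss:grid}, so that \eqref{eq:closed} and \eqref{eq:open} still hold.
For $w\in\Gamma(i,j)$, add the whole of $R_w$ to $U_l$ if $l\leq i$, and to $V_m$ if
$m\leq j$. This gives towers $U,V$. Let $X_4$ be the space of this test system.

\smallskip
\emph{$X_4$ is \BC.} We check the hypothesis of Theorem~\ref{thm:sufficient}(2).
Each ramp is either contained in $U_l\cap V_m$ or disjoint from it.
This settles the rules (a).
If $U_l\cap V_m$ meets $u\cup R_u$, where $u\in\Gamma(i,j)$, then $l\leq i$ and
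$m\leq j$, so that $u_\infty\in\cl{U_l}\cap\cl{V_m}$.
This settles the rules (b), and also the rules (c) when $U_l\cap V_m$ meets $w$, $w'$
or $e$. If it meets a block $b(w,w',e,p)$, then \eqref{eq:open} and \eqref{eq:closed}
show as before that $w_\infty$ or $w'_\infty$ lies in $\cl{U_l}\cap\cl{V_m}$.

\smallskip
\emph{$X_4$ is \SD.} Put $\pi(o)=(\infty,\infty)$. For $w\in\Gamma(i,j)$ put
$$
\pi=(i,j)\ \text{ on }w,\qquad\pi=(i+\min(\theta,1),\,j)\ \text{ on }R_w .
$$
The two coordinates of $\pi$ are gauges of $U$ and $V$.
We check the hypothesis of Theorem~\ref{thm:sufficient}(3).
For the rules (a) it follows from \eqref{eq:values}.
For the rules (b), $\pi$ is constant on $F_0$.
Consider a rule (c), with $w\in\Gamma(i-1,j)$ and $w'\in\Gamma(i,j-1)$.
Since $e$ has height at least $1$, we have $\pi(e_\infty)=(i,j)$, which is also the
value of $\pi$ on the tail. Therefore
$$\pi(F_k)=\{\pi(w_\infty),\pi(w'_\infty)\}\cup\pi(e[k]).$$
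These sets are compact, and their intersection is the image of the head
$\{w_\infty,w'_\infty,e_\infty\}$.

\smallskip
\emph{$X_4$ is not \RC.} Otherwise, take $n,G,H$ from Theorem~\ref{thm:necessary}(4).
We show by induction on $i+j$ that some block in $\Gamma(i,j)$ has its vertex outside
$\cl G\cap\cl H$. If $i=0$ or $j=0$, the vertex is outside $U_0$ or $V_0$.
Otherwise take such blocks $w\in\Gamma(i-1,j)$ and $w'\in\Gamma(i,j-1)$, and let
$K\in\{G,H\}$ be such that $w_\infty\notin\cl K$.
Since $\cl K$ obeys the rule (b) for $w$, it is disjoint from some $Z_p(w)$.
Since it also obeys the rules (a), Lemma~\ref{l:ramp} applies to $K\cap R_w$.
It gives a block $e$ of $R_w$, of height at least $1$, with $e_\infty\notin\cl K$.
Now $\cl G\cap\cl H$ misses the head of the rule (c) for $(w,w',e)$.
So it misses some block $b(w,w',e,p)$, which completes the induction.
For $i=j=n$ this contradicts \eqref{eq:closed}, because
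$\cl{U_n}\cap\cl{V_n}\subseteq\cl G\cap\cl H$.
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{thm:main}
For a subset $\mathcal P$ of $\{\RC,\BC,\CC,\SD\}$, the following conditions are
equivalent.
\begin{enumerate}
\item $\mathcal P$ is closed under the implications \eqref{eq:trivial}.
\item Some space has, among these four properties, exactly those in $\mathcal P$.
\item Some zero-dimensional \v{C}ech-complete Moore space has, among these four
properties, exactly those in $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only $1\Rightarrow3$ needs proof.
Exactly eight sets satisfy condition 1.
Theorems~\ref{thm:X1}, \ref{thm:X2}, \ref{thm:X3} and \ref{thm:X4}, together with
\eqref{eq:trivial} and Proposition~\ref{p:sum}, show that they are realized as follows.
$$
\begin{array}{l|cccc}
&\RC&\BC&\CC&\SD\\ \hline
\text{one point}&+&+&+&+\\
X_2&+&+&+&-\\
X_4&-&+&+&+\\
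X_2\oplus X_4&-&+&+&-\\
X_3&-&-&+&+\\
X_2\oplus X_3&-&-&+&-\\
X_1&-&+&-&-\\
X_1\oplus X_3&-&-&-&-
\end{array}
$$
A sum of two zero-dimensional \v{C}ech-complete Moore spaces is again such a space.
\end{proof}

\begin{remark}
\v{C}ech-complete spaces are domain representable (Bennett \& Lutzer 2006).
So, by the theorem of Bennett, Lutzer and Reed quoted in the introduction, all eight
spaces are subcompact, and in each of them the second player has a stationary winning
strategy in the strong Choquet game. That game detects none of the above distinctions.
\end{remark}

\section{Scott Domains and Subcompactness}\label{s:subcompact}

For Moore spaces, \SD\ implies subcompactness by the same theorem.
For arbitrary spaces, domain representability does not imply subcompactness
(Fleissner \& Yengulalp 2015).
We show that \SD\ does when the weight is small.
The argument extends the choice of right endpoints by which one makes a subcompact base
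for the Sorgenfrey line.

\begin{theorem}\label{thm:subcompact}
Let $X$ be an \SD\ space of weight at most $\cont$.
Then $X$ has a base of nonempty open sets in which every nonempty downward directed
subfamily has nonempty intersection. In particular, $X$ is subcompact.
\end{theorem}

\begin{proof}
Let $\cC$ be as in Lemma~\ref{l:scale}, and fix a base of nonempty open sets of
cardinality at most $\cont$.
For each pair $(W,W')$ of its members, choose if possible a scale in $\cC$ with
$W\subseteq C_0$ and $C_1\subseteq W'$.
List the chosen scales as $(C^\alpha_r)_r$ for $\alpha<\mu$, where $\mu\leq\cont$ is a
cardinal. For real $t\in(0,1)$ put $O^\alpha_t=\bigcup_{r<t}\Int C^\alpha_r$.
If $t<t'$ then some member of $\cC$ lies between $O^\alpha_t$ and $O^\alpha_{t'}$.
By Lemma~\ref{l:scale}, for any choice of numbers $t_\alpha\in(0,1)$ the sets
$B_\alpha=O^\alpha_{t_\alpha}$ form a base.

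We choose the $t_\alpha$ by induction.
At step $\alpha$, avoid the number $\sup\{t\mid O^\alpha_t\subseteq B_\beta\}$ for each
$\beta<\alpha$ for which this set is nonempty.
Fewer than $\cont$ numbers are excluded.
If $\beta<\alpha$ and $B_\alpha\subseteq B_\beta$, then $t_\alpha$ is smaller than the
corresponding supremum. Hence
\begin{equation}\label{eq:between}
\beta<\alpha\text{ and }B_\alpha\subseteq B_\beta\quad\Longrightarrow\quad
B_\alpha\subseteq C\subseteq B_\beta\text{ for some }C\in\cC .
\end{equation}

Let $\cF$ be a nonempty downward directed subfamily of this base.
If $\cF$ has a minimal member then that member is $\bigcap\cF$.
Otherwise each $B\in\cF$ starts a strictly decreasing sequence
$B=B_{\alpha_0}\supsetneq B_{\alpha_1}\supsetneq\cdots$ in $\cF$.
The ordinals $\alpha_k$ are distinct, so $\alpha_k<\alpha_{k+1}$ for some $k$.
By \eqref{eq:between}, some $C_B\in\cC$ is contained in $B$ and contains a member of
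$\cF$. The sets $C_B$ are centered, and a common point of them lies in $\bigcap\cF$.
\end{proof}

The proof uses the bound on the weight to find the numbers $t_\alpha$, and we have not
been able to remove it.

\begin{problem}
Is every \SD\ space subcompact? Is every cocompact space subcompact?
\end{problem}

\end{document}
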